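\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[british]{babel}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem*{Thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
\newcommand{\V}{\mathcal V}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\coker}{coker}

\begin{document}
\title[Recovering a variety from its ring]{Recovering a cartesian closed variety from its ring: expanding maps of nilmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  A self-similar group determines a cartesian closed variety, an ample
  groupoid, a $C^\ast$-algebra and, over each commutative ring, a
  Steinberg algebra. For the groups coming from expanding maps of
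  nilmanifolds of dimension at least two, we show that the Steinberg
  algebra, as an abstract ring, determines the variety and the groupoid.
  No diagonal, grading or involution is assumed to be preserved. Two such
  rings are Morita equivalent just when the maps are shift equivalent, and
  one further congruence decides isomorphism. The corresponding
  $C^\ast$-algebras retain strictly less, already for the two-torus.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper takes up a question suggested by Garner's work on cartesian
closed varieties. He shows in~\cite{Garner} that the non-degenerate
finitary ones correspond to ample topological categories, and that the
groupoid of a self-similar group~\cite{Nek09} arises from a variety with a
very simple presentation. He also proposes that properties of a variety be
compared with those of the $C^\ast$-algebra and the Steinberg algebra of its
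groupoid. Now modules over the Steinberg algebra are nothing but linear
objects in the variety, and so the first thing to ask is how much of a
variety survives linearisation.

For $C^\ast$-algebras, little survives: the standard examples are
classified by $K$-theory~\cite{Phillips}. For Steinberg algebras, there are
general theorems which recover the groupoid, but these require the
\emph{diagonal} subalgebra as part of the data~\cite{ABHS,Steinberg}; the
rigidity theorems of Bruce and Li~\cite{BruceLi} for algebraic actions
likewise start from the groupoid or the Cartan pair. For finite graphs,
Bilich and Dor-On~\cite{BD} have recently dispensed with the diagonal, but
keep the \emph{grading}. What the bare ring knows is the subject of the
algebraic Kirchberg--Phillips question~\cite{ALPS,Ruiz}.

We answer the analogous question completely for the self-similar groups
whose limit spaces are nilmanifolds of dimension at least two. These come
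from what we call \emph{dilations}: expanding endomorphisms $\phi$ of
non-cyclic, finitely generated, torsion-free nilpotent groups $G$. By the
theorem of Gromov~\cite{Gromov}, they account for all expanding maps of
closed manifolds other than the circle, up to finite covers and
topological conjugacy. Writing $\V(G,\phi)$ for the variety of a dilation
and $N_k(G,\phi)$ for its Steinberg algebra, we prove
(Theorem~\ref{thm:main}):

\begin{Thm*}
  Let $k$ be any non-zero commutative ring. The rings $N_k(G,\phi)$ and
  $N_k(G',\phi')$ are isomorphic just when the varieties $\V(G,\phi)$ and
  $\V(G',\phi')$, or equally their groupoids, are isomorphic. The rings are
  Morita equivalent just when the varieties are equivalent categories, and
  this happens just when $\phi$ and $\phi'$ are shift equivalent.
\end{Thm*}

So for this class the algebraic analogue of the Kirchberg--Phillips
theorem fails as badly as it could. For instance, the rings see ideal
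classes in number rings which the $C^\ast$-algebras do not
(Section~\ref{sec:examples}).

The main difficulty is that nothing obviously singles out the grading of
$N_k(G,\phi)$. For graph algebras the grading really is not intrinsic,
since subdividing an edge changes it while preserving the Morita class. Our
second result (Theorem~\ref{thm:graded}) says that dilations behave
differently.

\begin{Thm*}
  Over a field $k$, every $k$-linear Morita equivalence between the rings
  of two dilations is a graded Morita equivalence.
\end{Thm*}

The proof rests on a count. A Morita equivalence attaches to each $g\in G$
a module over a localisation of the second ring, and we show that the number
of direct summands of this module is at most linear in the word length of
$g$. On the other hand, if one of these modules is non-zero, then
self-similarity produces summands at the rate at which $\phi$ expands
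\emph{volume}. In dimension at least two, volume outgrows length, and so the
modules vanish. This occupies Sections~\ref{sec:skeleta}
and~\ref{sec:finite}. The vanishing lets us define the degree of an element
by a ratio of left and right dimensions (Section~\ref{sec:grading}). From
the grading we obtain an embedding of division rings, which we then
conjugate to a homomorphism of groups (Section~\ref{sec:dilation}).

Several ingredients have precedents. The language of roots is borrowed from
Lyubeznik's $F$-modules~\cite{Lyubeznik}. Section~\ref{sec:skeleta} is an
elementary, semilinear version of ideas in the module theory of free
algebras and their localisations, due to Lewin~\cite{Lewin},
Schofield~\cite{Schofield} and Ara and Brustenga~\cite{AB}. Valuations were
used to recover a nilpotent group from its division ring in~\cite{FSSS}.

We do not treat graph groupoids, nor the circle, where length and volume
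agree. Nor do we treat infranilmanifolds or iterated monodromy groups of
rational maps; our arguments use that $G$ is orderable and that its group
algebra has a division ring of fractions.

\section{Background}

\subsection{Dilations and their varieties}

\begin{Defn}[Dilation]
  A \emph{dilation} $(G,\phi)$ comprises a non-cyclic, finitely generated,
  torsion-free nilpotent group $G$ and an endomorphism $\phi$ of $G$, all
  of whose eigenvalues on the Lie algebra of the Mal'cev completion have
  modulus greater than $1$. Its \emph{degree} is $m=[G:\phi G]$.
\end{Defn}

We use the following standard facts. The group $G$ is bi-orderable and has
unique roots, and its upper central series $1=Z_0<\dots<Z_c=G$ has free
abelian factors. For $i<c$, the group $G/Z_i$ is non-cyclic, and so has
Hirsch length at least two. The map $\phi$ induces an injective endomorphism
of $G/Z_i$, whose image has index the product of the moduli of its
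eigenvalues. Finally, $\bigcap_n\phi^nG=1$; in particular $\phi$ has no
periodic point other than $1$.

Fix a set $T\ni 1$ of representatives for the cosets $a\,\phi G$, and
similarly sets $T_n$ for the cosets $a\,\phi^nG$. The formula
$ag=\phi(g|_a)(a\star g)$ defines a faithful self-similar action of $G$ on
the alphabet $T^{-1}$. To describe its variety, write $\rho_\ast$ for
coinduction along an injective group homomorphism $\rho$, that is, for the
right adjoint to restriction of actions. If $\rho$ has image of index $r$,
then the underlying set of $\rho_\ast Y$ is $Y^r$, naturally in $Y$.

\begin{Defn}[Variety of a dilation]
  $\V(G,\phi)$ is the variety of $G$-sets $Y$ endowed with an isomorphism
  of $G$-sets $Y\cong\phi_\ast Y$.
\end{Defn}

This is the Nekrashevych topos of~\cite[\S7]{Garner} for the above action.
It is shown there that its classifying category is Nekrashevych's groupoid
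of germs, and by~\cite[\S3]{Garner} two such varieties are isomorphic over
$\mathbf{Set}$ just when their groupoids are isomorphic.

\subsection{Nekrashevych rings}

\begin{Defn}[Nekrashevych ring]
  Let $k$ be a non-zero commutative ring. $N=N_k(G,\phi)$ is the
  $k$-algebra generated by $A=kG$ and elements $s,s^\ast$, subject to
  \begin{equation*}
    sg=\phi(g)s,\qquad
    s^\ast gs=\begin{cases}\phi^{-1}(g)&g\in\phi G\\0&g\notin\phi G,\end{cases}
    \qquad\sum_{a\in T}ass^\ast a^{-1}=1 .
  \end{equation*}
\end{Defn}

This is the Steinberg algebra of the groupoid above, usually called the
Nekrashevych algebra~\cite{Nek16,SS}. We work only from the presentation. It
says that a left $N$-module is an $A$-module $M$ with a $\phi$-semilinear
map $s$ for which $A\otimes_\phi M\to M$ is invertible. Since induction and
coinduction agree in finite index, $N$-modules are the same as $k$-module
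objects in $\V(G,\phi)$.

The ring $N$ is $\Z$-graded, with $G$, $s$ and $s^\ast$ in degrees $0$, $1$
and $-1$. It has a $k$-linear anti-automorphism which inverts each $g\in G$
and exchanges $s$ with $s^\ast$. For $j\geqslant0$ we put $X_j=As^j$ and
$X_j^\ast=s^{\ast j}A$. The module $A$, with $s$ acting as $\phi$, shows that
$X_j$ is free on $s^j$ as a left $A$-module. The relations give
$1=\sum_{a\in T_j}as^js^{\ast j}a^{-1}$, whence $X_j\otimes_AN\cong N$, and
$cX_j=0$ only if $c=0$. They also show that $N_n$ is spanned by elements
$gs^{j+n}s^{\ast j}g'$, so that for each $c\in N_n$ we have
\begin{equation}\label{eq:eventually}
  cX_j\subseteq X_{j+n}\quad\text{and}\quad X_j^\ast c\subseteq X^\ast_{j-n}
  \qquad\text{for all large }j.
\end{equation}

\begin{Lemma}\label{lem:basic}
  The centraliser of $N_0$ in $N$ is $k$. If $k$ is a field, then $N$ is
  simple, and is torsion-free as a left and as a right $A$-module.
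\end{Lemma}
\begin{proof}
  Let $c$ centralise $N_0$. Taking components and using the
  anti-automorphism, we may suppose $c\in N_n$ with $n\geqslant0$. There is
  $b\in A$ with $cs^j=bs^{j+n}$ for all large $j$. As $c$ commutes with
  $s^js^{\ast j}$, we have $b\in\phi^jA$ for all such $j$, and so $b\in k$. As
  $c$ commutes with $G$, we have $b\phi^{j+n}(g)=b\phi^j(g)$ for all $g$, so
  that $b=0$ unless $n=0$. In either case $(c-b)X_j=0$, and so $c=b$.

  Now let $k$ be a field, so that $A$ is a domain. Torsion-freeness follows
  from~\eqref{eq:eventually}, as does the fact that a non-zero ideal contains
  a non-zero finite sum $c=\sum\lambda_{g,i}\,gs^i$. For $i\neq i'$, an
  equation $g\phi^i(a)=g'\phi^{i'}(a)$ has at most one solution $a\in G$. We
  may therefore choose $a$ so that the elements $g\phi^i(a)$ with
  $\lambda_{g,i}\neq0$ are distinct, and then $n$ so that they lie in distinct
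  cosets of $\phi^nG$. For any one of them,
  $s^{\ast(n+i)}(g\phi^i(a))^{-1}cas^n=\lambda_{g,i}$, so the ideal
  contains~$1$.
\end{proof}

\subsection{Division rings}

When $k$ is a field, $A$ is a noetherian domain~\cite{Passman}. We write $D$
for its division ring of fractions, and extend $\phi$ to $D$. For a subgroup
$H$ of finite index, let $D_H\subseteq D$ be the division ring of $kH$. Then
$D=A\otimes_{kH}D_H=D_H\otimes_{kH}A$, so that $D$ has dimension $[G:H]$
over $D_H$ on either side. The \emph{rank} of a right $A$-module $Y$ is
$\rk Y=\dim_D(Y\otimes_AD)$.

Fix a bi-ordering of $G$. The map sending a non-zero element of $A$ to the
largest element of its support is multiplicative, and so extends to a group
homomorphism
\begin{equation}\label{eq:valuation}
  v\colon D^\times\to G .
\end{equation}
It is the identity on $G$, is trivial on $k^\times$, and maps $D_H^\times$
into $H$.

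Given a second dilation $(G',\phi')$, we write $N'$, $A'$, $D'$, $s'$ and so
on for the associated data.

\section{The classification theorem}

The invariant we need is Williams' shift equivalence~\cite{Williams}, taken
up to inner automorphisms to allow for a change of base point.

\begin{Defn}[Shift equivalence]
  A \emph{shift equivalence} from $(G',\phi')$ to $(G,\phi)$ is an injective
  homomorphism $\rho\colon G'\to G$ such that, for some $\gamma\in G$ and
  $n\geqslant0$, the endomorphism $\psi=\gamma^{-1}\phi(-)\gamma$ satisfies
  \begin{equation*}
    \rho\phi'=\psi\rho\qquad\text{and}\qquad\psi^nG\subseteq\rho G'.
  \end{equation*}
  Its \emph{index} is $[G:\rho G']$.
\end{Defn}

Shift equivalent dilations have the same degree. When $G=\Z^d$, the notion
is the usual shift equivalence of matrices over $\Z$.

\begin{Thm}\label{thm:main}
  Let $(G,\phi)$ and $(G',\phi')$ be dilations, and $k$ a non-zero
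  commutative ring. The following are equivalent:
  \begin{enumerate}[(i)]
  \item $N_k(G,\phi)$ and $N_k(G',\phi')$ are Morita equivalent rings;
  \item $\V(G,\phi)$ and $\V(G',\phi')$ are equivalent categories;
  \item There is a shift equivalence from $(G',\phi')$ to $(G,\phi)$.
  \end{enumerate}
  The following are also equivalent:
  \begin{enumerate}[(a)]
  \item $N_k(G,\phi)$ and $N_k(G',\phi')$ are isomorphic rings;
  \item $\V(G,\phi)$ and $\V(G',\phi')$ are isomorphic varieties; that is,
    their groupoids are isomorphic;
  \item There is a shift equivalence whose index is $1$ modulo $m-1$.
  \end{enumerate}
\end{Thm}

We first deal with the formal parts of the argument.

\begin{proof}[Proof of {\upshape(iii) $\Rightarrow$ (ii) $\Rightarrow$ (i)} and
  {\upshape(c) $\Rightarrow$ (b) $\Rightarrow$ (a)}]
  Let $\rho$ be a shift equivalence of index $r$. Since
  $\psi_\ast\cong\phi_\ast$, the varieties of $\psi$ and $\phi$ are isomorphic,
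  and we may suppose $\psi=\phi$. Put $\rho'=\rho^{-1}\phi^n$, so that
  \begin{equation*}
    \rho\phi'=\phi\rho,\qquad\rho'\phi=\phi'\rho',\qquad
    \rho\rho'=\phi^n,\qquad\rho'\rho=\phi'^n .
  \end{equation*}
  Coinduction is pseudofunctorial, so $\rho_\ast$ and $\rho'_\ast$ lift to
  functors between the two varieties, whose composites are the $n$th powers
  of the lifts of $\phi_\ast$ and $\phi'_\ast$. The structure maps
  $Y\cong\phi_\ast Y$ make these lifts isomorphic to the identity, which
  gives (ii). The equivalence raises underlying sets to the power $r$. Since
  $Y\cong Y^m$ naturally, if $r\equiv1$ modulo $m-1$ then it commutes up to
  isomorphism with the forgetful functors, which gives (b). Passing to
  $k$-module objects, (ii) yields (i); and (b) yields (a), since a ring is
  the endomorphism ring of the forgetful functor on its modules.
\end{proof}

It remains to prove (i) $\Rightarrow$ (iii) and (a) $\Rightarrow$ (c). By
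Lemma~\ref{lem:basic}, a Morita equivalence or an isomorphism induces an
automorphism of the common centre $k$. Both rings are defined over $\Z$, so
after twisting by this automorphism we may suppose it $k$-linear, and may
then change base to a residue field. So \emph{from now on $k$ is a field},
and it acts centrally on all bimodules.

\section{Skeleta}\label{sec:skeleta}

In this section we prove the bound on direct summands which drives the
argument. No such bound holds for all finitely presented modules, since
$N\cong N^m$. It turns out to be enough to exclude modules which map
non-trivially to every non-zero module.

Let $F$ be a division ring with an endomorphism $\phi$, and let $T\ni1$ be a
finite basis of $F$ as a right $\phi F$-space. For a left $F$-space $U$, put
$\phi^\ast U=F\otimes_\phi U$.

\begin{Defn}[Root, unit space]
  A \emph{root} is an $F$-space $U$ with a linear map
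  $\theta\colon U\to\phi^\ast U$. It is a \emph{unit space} if $\theta$ is
  invertible. \emph{Morphisms} are linear maps commuting with $\theta$.
\end{Defn}

We write $\theta x=\sum_{a\in T}a\otimes C_ax$, and $C_w$ for the composite of
the additive maps $C_a$ along a word $w$ in $T$. For $b\in F$, the element
$C_a(bx)$ is a linear combination of the $C_{a'}x$. The free root on a family
$(e_i)$ has the $C_we_i$ as a basis. In a unit space, each $x$ is determined
by the elements $C_ax$, and these may be prescribed arbitrarily.

\begin{Defn}[Skeleton]
  Let $E$ be a finite-dimensional subspace of a unit space $V$, and put
  $E^\circ=E\cap\theta^{-1}(\phi^\ast E)$. A linear map $h$ from $E$ to a unit
  space is \emph{admissible} if $\theta h=(\phi^\ast h)\theta$ on $E^\circ$; that
  is, if $C_ah=hC_a$ on $E^\circ$ for all $a$. We call $E$ a \emph{skeleton} if
  it generates $V$ as a unit space and every admissible map extends to a
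  morphism on $V$.
\end{Defn}

Suppose that $V$ is presented by generators $x_1,\dots,x_r$ and linear
relations among the $C_wx_i$ with $|w|\leqslant p$. Then these elements span a
skeleton, since an admissible map satisfies $h(C_wx_i)=C_wh(x_i)$ for
$|w|\leqslant p$, by induction on $|w|$.

\begin{Lemma}\label{lem:free}
  Let $E$ be a skeleton of $V$, let $(e_i)$ be a basis for a complement of
  $E^\circ$ in $E$, and let $Y_n$ be the span of the $C_we_i$ with $|w|=n$. The
  $C_we_i$ are linearly independent modulo $E^\circ$. If
  $U=E^\circ\oplus Y_0\oplus Y_1\oplus\cdots$, then each $x\in V$ has
  $C_wx\in U$ for all sufficiently long $w$.
\end{Lemma}
\begin{proof}
  Let $\tilde U$ be the direct sum of $E^\circ$ and the free root on the $e_i$,
  made into a root using the given map $\theta\colon E^\circ\to\phi^\ast E$.
  Looking at the longest words shows that the kernel of $\theta$ on $\tilde U$
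  lies in $E^\circ$, and so is zero. Hence $\tilde U$ embeds in the unit space
  \begin{equation*}
    M=\operatorname{colim}(\tilde U\to\phi^\ast\tilde U\to\phi^\ast\phi^\ast\tilde U\to\cdots).
  \end{equation*}
  The inclusion $E\to M$ is admissible, and so extends to $V$. The embedding
  $\tilde U\to M$ thus factors through the evident morphism $\tilde U\to V$,
  which must then be injective. For the last claim, the elements $x$ with the
  stated property form a unit subspace containing $E$.
\end{proof}

By comparing dimensions, we see also that if $y_1,\dots,y_r\in Y_n$ are
linearly independent, then so are the elements $C_ay_i\in Y_{n+1}$.

\begin{Prop}\label{prop:skeleton}
  Let $V$ be a unit space which has a skeleton, and suppose that there is a
  non-zero unit space $M$ with no non-zero morphism $V\to M$. Then a
  skeleton $E$ of least dimension is preserved by every endomorphism of $V$.
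  In particular, $V$ is not a direct sum of more than $\dim E$ non-zero unit
  spaces.
\end{Prop}
\begin{proof}
  We first show that $E$ equals the span $E_1$ of the sets $C_aE^\circ$. If
  $E^\circ+E_1\neq E$, then there is a non-zero linear map $E\to M$ vanishing
  on $E^\circ+E_1$. This is admissible, contrary to hypothesis. So
  $E=E_1\oplus L$ with $L\subseteq E^\circ$. Since $\theta L\subseteq\phi^\ast E_1$,
  the subspace $E_1$ generates $V$. We have $E_1^\circ=E^\circ\cap E_1$ and
  $E^\circ=E_1^\circ\oplus L$, so an admissible map $h$ on $E_1$ extends to one
  on $E$, given on $L$ by $\theta^{-1}(\phi^\ast h)\theta$. Thus $E_1$ is a
  skeleton, and $E_1=E$ by minimality.

  Let $\pi$ be an endomorphism of $V$, and adopt the notation of
  Lemma~\ref{lem:free}. By what we have just shown, for every $n$ the space
  $E$ lies in the span of the $C_wE$ with $|w|=n$. The same is then true of
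  $\pi E$, and so $\pi E\subseteq U$. Choose $n\geqslant0$ least with
  $\pi E\subseteq E^\circ\oplus Y_0\oplus\dots\oplus Y_n$, and suppose for a
  contradiction that $n\geqslant1$.

  Let $p\colon E\to Y_n$ and $q\colon E^\circ\to Y_{n-1}$ be the indicated
  components of $\pi$. For $e\in E^\circ$, comparing the components of
  $C_a\pi e=\pi C_ae$ in $Y_{n+1}$ and in $Y_n$ gives
  \begin{equation*}
    p(e)=0\qquad\text{and}\qquad p(C_ae)=C_aq(e).
  \end{equation*}
  Choose $y_i\in E^\circ$ whose images form a basis of $qE^\circ$. The elements
  $p(C_ay_i)$ are linearly independent, and they span $pE$ because $E=E_1$.
  So the $C_ay_i$ are a basis for a complement in $E$ of the proper subspace
  $E_2=\ker p$. As $E_2$ contains the $y_i$, it generates $V$. Moreover
  $E_2^\circ=\ker q$, and $E^\circ$ is spanned by $\ker q$ and the $y_i$. An
  admissible map $h$ on $E_2$ therefore extends to one on $E$ by setting
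  $h(C_ay_i)=C_ah(y_i)$. So $E_2$ is a smaller skeleton, which is the desired
  contradiction.

  Finally, if $V=\bigoplus V_i$, then $E=\bigoplus(E\cap V_i)$ on applying the
  projections, and $E\cap V_i$ generates $V_i$.
\end{proof}

\section{Local finiteness}\label{sec:finite}

Throughout this section, $P$ is a $k$-space with commuting left actions of
$N$ and $N'$ which is finitely generated and projective over $N'$. We say
that a group, or a single automorphism, of a vector space is \emph{locally
  finite} if each of its orbits spans a finite-dimensional subspace. Our
goal is:

\begin{Prop}\label{prop:finite}
  The action of $G$ on the $D'$-space $D'\otimes_{A'}P$ is locally finite.
\end{Prop}

We begin by measuring the failure of local finiteness. Let $F=D'(z)$ be the
division ring of fractions of $A'[z^{\pm1}]$, where $z$ is central, and
extend $\phi'$ by fixing $z$. This is an instance of the setting of
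Section~\ref{sec:skeleta}, with basis $T'$. Every unit space is an
$N'$-module, on which $C_a$ acts as $s'^\ast a^{-1}$. Given an
$N'$-automorphism $u$ of $P$, we let $z$ act as $u$ and define
\begin{equation*}
  V(u)=F\otimes_{A'[z^{\pm1}]}P .
\end{equation*}
The isomorphism $A'\otimes_{\phi'}P\cong P$ makes $V(u)$ a unit space. It is
zero just when $u$ is locally finite on $D'\otimes_{A'}P$. Morphisms from it
to a unit space $M$ correspond to $N'$-linear maps $h\colon P\to M$ with
$hu=zh$.

\begin{Lemma}\label{lem:linear}
  For each finite set $\Sigma$ of $N'$-automorphisms of $P$ there is a
  constant $\kappa$ such that, if $u$ is a product of $\ell\geqslant1$ elements
  of $\Sigma$, then $V(u)$ is not a direct sum of more than $\kappa\ell$
  non-zero unit spaces.
\end{Lemma}
\begin{proof}
  Consider the unit space $M=D'((z^{-1}))$, on which $s'$ acts by applying
  $\phi'$ to coefficients. Each element of $N'$ acts on $M$ coefficientwise.
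  So if $h\colon P\to M$ is $N'$-linear, then the $z$-degree is bounded above
  on $hP$, as $P$ is finitely generated. If also $hu=zh$, then $hP$ is closed
  under multiplication by $z$, and so $h=0$. By
  Proposition~\ref{prop:skeleton}, it now suffices to find a skeleton of
  dimension at most $\kappa\ell$.

  Write $u=u_1\cdots u_\ell$. Morphisms out of $V(u)$ correspond to tuples of
  $N'$-linear maps $h_1,\dots,h_\ell$ on $P$ with $h_{i+1}=h_iu_i$ for $i<\ell$
  and $zh_1=h_\ell u_\ell$. Fix a finite presentation of $P$ with $r$
  generators, and matrices representing the elements of $\Sigma$. We obtain
  a presentation of $V(u)$ with $r\ell$ generators $x_i$, and relations whose
  coefficients lie in a finite subset of $N'[z]$ which is independent of $u$.
  For any $j$, a relation $y=0$ is equivalent to the relations $C_wy=0$ for
  $|w|=j$. By~\eqref{eq:eventually}, we can choose $j$ and $p$, independently
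  of $u$, so that these are all $F$-linear relations among the $C_wx_i$ with
  $|w|\leqslant p$. So we may take $\kappa=r(1+m'+\dots+m'^p)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:finite}]
  Suppose inductively that $Z_i$ acts locally finitely, where $i<c$. The
  group $Z_{i+1}$ is, as a set, a product of finitely many cyclic subgroups.
  So it suffices to show that each $g\in Z_{i+1}$ is locally finite.

  Suppose that $g$ is not. Then neither is any $g_0\in g^lZ_i$ with
  $l\geqslant1$, since $\langle g^l\rangle\subseteq\langle g_0\rangle Z_i$. Lift a
  basis of $Z_{i+1}/Z_i$ to $Z_{i+1}$, and let $\Sigma$ comprise the lifts and
  their inverses. For each $n$, choose $g_n\in\phi^n(g)Z_i$ which is a
  product of the least possible number $\ell_n$ of elements of $\Sigma$. Then
  \begin{equation}\label{eq:length}
    \limsup\ell_n^{1/n}\leqslant\lambda ,
  \end{equation}
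  where $\lambda$ is the spectral radius of $\phi$ on $Z_{i+1}/Z_i$.

  We have a decomposition of $N'$-modules $P=\bigoplus_{a\in T_n}as^nP$, and
  $g_n$ permutes the summands as it does the cosets in $G/\phi^nG$. Thus
  $V(g_n)$ is a direct sum indexed by the orbits of $g_n$ on these cosets. We
  claim that no summand is zero. If the orbit of $a$ has length $l$, then
  $g_n^la=a\phi^n(g_0)$ for some $g_0$. Since $g_n$ is central modulo $Z_i$ and
  $\phi$ is injective on $G/Z_i$, we have $g_0\in g^lZ_i$. The isomorphism
  $as^n\colon P\to as^nP$ carries $g_0$ to $g_n^l$. So $g_n$ is not locally
  finite on the part of $D'\otimes_{A'}P$ belonging to this orbit, which
  proves the claim.

  Now $g_n$ acts trivially on the cosets of $Z_i\phi^nG$. The number of
  orbits is therefore at least $\Delta^n$, where $\Delta=[G:Z_i\phi G]$, and
  so $\Delta^n\leqslant\kappa\ell_n$ by Lemma~\ref{lem:linear}. But $\Delta$ is
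  a product of at least two numbers greater than $1$, one of which is
  $\lambda$. So $\Delta>\lambda$, contradicting~\eqref{eq:length}.
\end{proof}

\section{Recovering the grading}\label{sec:grading}

Now let $P$ be an invertible $N$-$N'$-bimodule. It is finitely generated and
projective on each side. By Lemma~\ref{lem:basic} it is a simple bimodule,
and is torsion-free over both $A$ and $A'$.

Using the anti-automorphisms, we may apply Proposition~\ref{prop:finite} on
either side. Thus $P\otimes_{A'}D'$ is a union of finite-dimensional right
$D'$-spaces stable under $A$. Non-zero elements of $A$ act injectively on
these, and so invertibly. Together with the symmetric statement, this gives
\begin{equation*}
  P\ \subseteq\ W:=D\otimes_AP\otimes_{A'}D'=P\otimes_{A'}D'=D\otimes_AP ,
\end{equation*}
and shows that each element of $W$ generates a $D$-$D'$-bimodule which is
finite-dimensional on both sides. The actions of $s$ and $s^\ast$ extend to
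right $D'$-linear maps on $W$, with $s(bw)=\phi(b)sw$ and
$s^\ast(\phi(b)w)=bs^\ast w$ for $b\in D$. Similarly, the right actions of $s'$
and $s'^\ast$ extend to left $D$-linear maps.

Applying $s$ to a sub-bimodule does not alter its dimensions, but replaces
$D$ by a division subring of index $m$. This suggests the following.

\begin{Defn}[Slope, purity]
  Let $H\leqslant G$ and $H'\leqslant G'$ have finite index, and let $B$ be a
  non-zero $D_H$-$D'_{H'}$-bimodule of finite left dimension $l$ and finite
  right dimension $r$. Its \emph{slope} is
  \begin{equation*}
    \frac{r/[G':H']}{l/[G:H]} ,
  \end{equation*}
  which is unchanged on shrinking $H$ and $H'$. We call $B$ \emph{pure of
    slope $\mu$} if, over all smaller subgroups of finite index, each of its
  non-zero subquotients has slope $\mu$. The zero bimodule is pure of every
  slope.
\end{Defn}

Purity of slope $\mu$ is preserved and reflected by shrinking the subgroups.
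By the Jordan--H\"older theorem, it passes to subquotients and finite sums.
It also passes from $B\subseteq W$ to $gBg'$ for $g\in G$ and $g'\in G'$.

\begin{Thm}\label{thm:graded}
  We have $m=m'$, and there is a decomposition $P=\bigoplus_{n\in\Z}P_n$ with
  $N_iP_nN'_j\subseteq P_{i+n+j}$.
\end{Thm}
\begin{proof}
  Let $P(\mu)$ be the set of $x\in P$ for which $DxD'$ is pure of slope $\mu$.
  By the preceding remarks, it is enough for this that $x$ lie in a pure
  bimodule of slope $\mu$ over some subgroups of finite index. Each $P(\mu)$
  is an $A$-$A'$-bimodule, and the sum of the $P(\mu)$ is direct.

  This sum is non-zero. Indeed, let $B\subseteq W$ be a simple
  $D$-$D'$-bimodule. Over normal subgroups $H$ and $H'$ of finite index, $B$
  contains a simple bimodule $B_0$, and is the sum of the simple bimodules
  $gB_0g'$. These all have the same slope, which must then be that of $B$.
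  Since normal subgroups are cofinal, $B$ is pure; and $B\cap P\neq0$ on
  clearing denominators.

  Let $x\in P(\mu)$. The map $s$ carries $DxD'$ bijectively to a
  $D_{\phi G}$-$D'$-bimodule. It matches subquotients over $H,H'$ with
  subquotients over $\phi H,H'$ of the same dimensions, and so
  $sx\in P(m\mu)$. In the same way, $s^\ast$ carries $DxD'$, viewed over
  $\phi G,G'$, onto a $D$-$D'$-bimodule, and so $s^\ast x\in P(\mu/m)$. The
  symmetric argument on the right now gives
  \begin{equation*}
    N_i\,P(\mu)\,N'_j\subseteq P(m^im'^j\mu).
  \end{equation*}
  Since $P$ is simple, it follows that $P=\bigoplus_\mu P(\mu)$.

  Group these summands according to the class of $\mu$ modulo $m^\Z$. The
  resulting projections are left $N$-linear, and so are given by idempotents
  of $N'$. These commute with $N'_0$, and so are $0$ or $1$ by
  Lemma~\ref{lem:basic}. Thus only one class occurs, and as $s'^\ast$ acts
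  injectively, $m'\in m^\Z$. By symmetry $m=m'$. We may now take
  $P_n=P(m^n\mu)$ for any $\mu$ with $P(\mu)\neq0$.
\end{proof}

\section{Recovering the dilation}\label{sec:dilation}

We keep the notation of the last section. The inverse bimodule $P^{-1}$
inherits a grading, for which the products $P\times P^{-1}\to N$ and
$P^{-1}\times P\to N'$ are graded. Our first task is to descend $P$ to the
group algebras.

\begin{Lemma}\label{lem:descend}
  Some $P_n$ contains an $A$-$A'$-bimodule $R$, finitely generated and
  projective over $A'$, for which $R\otimes_{A'}N'\to P$ is invertible.
\end{Lemma}
\begin{proof}
  Write $1=\sum_{i=1}^rx_iy_i$ with $x_i\in P$ and $y_i\in P^{-1}$ homogeneous
  of opposite degrees. By inserting $1=\sum as'^js'^{\ast j}a^{-1}$, we may
  suppose that the $x_i$ all have the same degree. Let $g$ range over a finite
  symmetric generating set of $G$ containing $1$. By~\eqref{eq:eventually}
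  there is a $j$ with $(y_igx_l)X'_j\subseteq X'_j$ for all $i$, $g$ and $l$.
  Then $R=\sum x_iX'_j$ is stable under $G$. The idempotent matrix $(y_ix_l)$
  has image isomorphic to $R$ on $(X'_j)^r$, and to $P$ on $N'^r$. The
  remaining claims follow, since $X'_j$ is a free right $A'$-module of
  finite rank with $X'_j\otimes_{A'}N'\cong N'$.
\end{proof}

Fix such an $R$, and let $\bar R=RD'\subseteq W$. This is a
$D$-$D'$-bimodule. For homomorphisms into $D$, we write $\alpha\sim\beta$ if
they differ by conjugation by an element of $D^\times$.

\begin{Prop}\label{prop:rankone}
  $\bar R$ has left dimension one, and $R$ is isomorphic as a left
  $A$-module to a left ideal. For $0\neq x\in\bar R$, define
  $\eta\colon D'\to D$ by $xb=\eta(b)x$. Then there are a homomorphism
  $\eta'\colon D\to D'$ and $e,j\geqslant0$ such that
  \begin{equation}\label{eq:eta}
    \eta\eta'\sim\phi^e\qquad\text{and}\qquad\phi\eta\phi'^j\sim\eta\phi'^{j+1}.
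  \end{equation}
\end{Prop}
\begin{proof}
  Apply Lemma~\ref{lem:descend} to $P^{-1}$ to obtain an $A'$-$A$-bimodule
  $R'$. The product $RR'\subseteq N$ is homogeneous and finitely generated on
  the right. So after replacing $R'$ by $R'X_i$ for large $i$, we have
  $RR'\subseteq X_e$ for some $e$. As $R$ is flat over $A'$, the map
  $R\otimes_{A'}R'\to R\otimes_{A'}P^{-1}\cong N$ is injective. Now
  $\bar R'=R'\otimes_AD$ is a non-zero $D'$-$D$-bimodule, and we have an
  embedding of $D$-bimodules
  \begin{equation*}
    \bar R\otimes_{D'}\bar R'\longrightarrow X_e\otimes_AD .
  \end{equation*}
  The target is $D$, with right action through $\phi^e$. Since left dimensions
  multiply, $\bar R$ and $\bar R'$ both have left dimension one. Defining
  $\eta'$ from $\bar R'$ as we did $\eta$ from $\bar R$, we get
  $\eta\eta'\sim\phi^e$. Multiplication by a suitable element of $R'$ is a
  non-zero left $A$-linear map $R\to X_e\cong A$, and this is injective
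  because $R$ is torsion-free of rank one.

  Changing $x$ only conjugates $\eta$, so for the last claim we may take
  $x\in R$. By degree, $sx\in RN'_1$, and so for large $j$ the element
  $w=sxs'^j$ lies in $RX'_{j+1}\subseteq Dxs'^{j+1}$. For every $i$, the element
  $xs'^i$ is non-zero, since its $D$-span contains $RX'_i$; and it satisfies
  $(xs'^i)b=\eta\phi'^i(b)\,xs'^i$ for $b\in A'$. Thus $w\neq0$ and
  $wb=\phi\eta\phi'^j(b)w$. Comparing $w$ with $xs'^{j+1}$ gives the second
  relation.
\end{proof}

We need to know that $\eta$ comes from a homomorphism of groups. If $R$ were
free over $A$, this would follow from the triviality of the units of $A$. But
when $G$ is non-abelian even a projective left ideal need not be free, and so
we require something stronger.

\begin{Lemma}\label{lem:units}
  Let $I$ be a non-zero left ideal of $A$, and $\Gamma\leqslant D^\times$ a
  subgroup with $Iu=I$ for all $u\in\Gamma$. Then $\Gamma$ is conjugate in
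  $D^\times$ to a subgroup of $k^\times G$.
\end{Lemma}
\begin{proof}
  Choose a central series $1=G_0<\dots<G_h=G$ with infinite cyclic factors.
  Put $A_i=kG_i$, with division ring of fractions $D_i$. We show by descending
  induction on $i$ that, after conjugating $\Gamma$, we have
  $\Gamma\subseteq GD_i^\times$ and there is a non-zero left ideal $I$ of $A_i$
  such that
  \begin{equation}\label{eq:stable}
    \gamma^{-1}Iu=I\qquad\text{whenever }\gamma\in G\text{ and }u\in\Gamma\cap\gamma D_i^\times.
  \end{equation}
  The case $i=h$ is the hypothesis, and the case $i=0$ gives the conclusion.

  For the inductive step, let $t$ generate $G_i$ modulo $G_{i-1}$. The skew
  Laurent ring $B=D_{i-1}[t^{\pm1}]\subseteq D_i$ is a principal ideal domain,
  graded by powers of $t$. Its units are homogeneous, and conjugation by $G$
  preserves its grading. Write $BI=Ba$, where on clearing a denominator we
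  may take $a\in I$. For $u$ and $\gamma$ as in~\eqref{eq:stable}, we have
  $B\gamma^{-1}au=Ba$, and so $\varepsilon=\gamma^{-1}aua^{-1}$ is a unit of
  $B$.

  Write $\tau(b)$ for the top homogeneous component of $b\in B$, and put
  $c=\tau(a)^{-1}a$. Then
  $cuc^{-1}=\tau(a)^{-1}\gamma\varepsilon\tau(a)$ lies in the group
  $GD_{i-1}^\times$. For $b=b_1a\in I$ we have
  $\gamma^{-1}bu=(\gamma^{-1}b_1\gamma)\varepsilon a$, and as $\tau$ is
  multiplicative,
  \begin{equation*}
    \tau(\gamma^{-1}bu)=\gamma^{-1}\tau(b_1)\gamma\varepsilon\tau(a)
    =\gamma^{-1}\tau(b)\,cuc^{-1}.
  \end{equation*}
  So the graded left ideal $J$ of $A_i$ spanned by $\tau(I)$ satisfies
  $\gamma^{-1}Jcuc^{-1}=J$. Now suppose $\gamma$ is such that
  $cuc^{-1}\in\gamma D_{i-1}^\times$; this implies $u\in\gamma D_i^\times$, as
  $c\in D_i^\times$. Then $b\mapsto\gamma^{-1}bcuc^{-1}$ preserves degrees. Thus
  the non-zero left ideal $J\cap A_{i-1}$ of $A_{i-1}$
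  satisfies~\eqref{eq:stable} for $c\Gamma c^{-1}$ and $i-1$.
\end{proof}

The next lemma supplies the congruence needed for isomorphisms.

\begin{Lemma}\label{lem:rank}
  If $L$ is a finitely generated projective right $A$-module with
  $L\otimes_AN\cong N$, then $\rk L\equiv1$ modulo $m-1$.
\end{Lemma}
\begin{proof}
  Put $J_j=\bigoplus_{i\geqslant j}X_i$, and let $E_j\subseteq N$ be the image of
  $L\otimes_AJ_j$ under the isomorphism. By~\eqref{eq:eventually}, for large
  $j$ we have $J_l\subseteq E_j\subseteq J_0$ for some $l$. So
  $r=\rk(J_0/E_j)$ is finite. Right multiplication by $s$ identifies
  $J_1/E_{j+1}$ with $J_0/E_j$ acted on through $\phi$, which has rank $mr$.
  Computing the rank of $J_0/E_{j+1}$ in two ways now gives
  $r+m^j\rk L=1+mr$.
\end{proof}

We can now finish the proof of Theorem~\ref{thm:main}.

\begin{proof}[Proof of {\upshape(i) $\Rightarrow$ (iii)} and {\upshape(a) $\Rightarrow$ (c)}]
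  Let $P$ be an invertible bimodule. By Proposition~\ref{prop:rankone}, we
  can choose $x\in\bar R$ with $R=Ix$ for a left ideal $I$ of $A$. Then
  $I\eta(g')=I$ for all $g'\in G'$. So by Lemma~\ref{lem:units}, for another
  choice of $x$ we have $\eta G'\subseteq k^\times G$. Put $\rho=v\eta\colon G'\to G$,
  with $v$ as in~\eqref{eq:valuation}, and $H=\rho G'$. As $\eta$ is an
  injective map of $k$-algebras, $\rho$ is injective and $\eta D'=D_H$.

  We apply $v$ to~\eqref{eq:eta}. The first relation shows that $H$ contains
  a conjugate of $\phi^eG$, and so has finite index. The second gives
  $\gamma\in G$ such that $\psi=\gamma^{-1}\phi(-)\gamma$ satisfies
  $\psi\rho=\rho\phi'$ on $\phi'^jG'$, and hence on $G'$ by uniqueness of roots.

  It remains to show that $\psi^nG\subseteq H$ for some $n$. Since
  $\psi H\subseteq H$, the map $\psi$ acts on the finite set $G/H$. Its eventual
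  image $S$ is the $\psi^nG$-orbit of the coset $H$, for every large $n$. As
  $\psi^eG$ is conjugate to $\phi^eG$, it fixes some $p\in G/H$. Then
  $\psi^{e+n}G$ fixes $\psi^n(p)\in S$, so that $S$ is a single point, as
  required. Thus $\rho$ is a shift equivalence.

  The index $[G:H]$ is the right dimension of $D$ over $\eta D'$, which is
  that of $\bar R$ over $D'$, namely $\rk R$. If $P$ comes from a ring
  isomorphism, then $R\otimes_{A'}N'\cong P\cong N'$ as right modules. So the
  index is $1$ modulo $m-1$, by Lemma~\ref{lem:rank} applied to $N'$.
\end{proof}

\section{Examples}\label{sec:examples}

A shift equivalence induces an isomorphism of rational Mal'cev completions.
So the Morita class of $N_k(G,\phi)$ determines the rational Lie algebra of
$G$ and the characteristic polynomial of $\phi$. For example, the Heisenberg
group, with the dilation which squares its two generators, is distinguished
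from $\Z^3$ with the matrix $\operatorname{diag}(2,2,4)$, though the
eigenvalues agree.

The ring also retains integral information, and this can be lost on
completion. Consider the dilations of $\Z^2$ given by
\begin{equation*}
  Q_1=\begin{pmatrix}0&-23\\1&0\end{pmatrix}\qquad\text{and}\qquad
  Q_2=\begin{pmatrix}1&-8\\3&-1\end{pmatrix}.
\end{equation*}
Both have square $-23$, and so make $\Z^2$ a module over $\Z[\sqrt{-23}]$.

\begin{Prop}
  The rings $N_k(\Z^2,Q_1)$ and $N_k(\Z^2,Q_2)$ are not Morita equivalent for
  any non-zero commutative ring $k$, but the associated $C^\ast$-algebras are
  Morita equivalent.
\end{Prop}
\begin{proof}
  The module of $Q_1$ is $\Z[\sqrt{-23}]$ itself. A shift equivalence would
  identify the module of $Q_2$ with an ideal containing a power of
  $\sqrt{-23}$. Since $\sqrt{-23}$ generates a maximal ideal, such an ideal is
  principal. There would thus be $w=(x,y)\in\Z^2$ with
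  \begin{equation*}
    \pm1=\det(w,Q_2w)=3x^2-2xy+8y^2=\tfrac13\bigl((3x-y)^2+23y^2\bigr),
  \end{equation*}
  which is impossible. The first claim now follows from
  Theorem~\ref{thm:main}.

  By~\cite{EHR}, the $C^\ast$-algebra of a $2\times2$ dilation matrix $Q$ of
  determinant $m>1$ is a Kirchberg algebra in the UCT class, with
  $K_0\cong\Z/(m-1)\oplus\Z$ and $K_1\cong\Z\oplus\coker(1-Q)$. For both of our
  matrices, $m=23$ and $\coker(1-Q)\cong\Z/24$. So the two $C^\ast$-algebras
  are stably isomorphic by the Kirchberg--Phillips theorem~\cite{Phillips}.
\end{proof}

\end{document}
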